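\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\opd}{opD}
\newcommand{\W}{\mathcal W}
\newcommand{\R}{\mathbb R}

\title{NIP $\omega$-categorical structures of rank 1:\\ a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Simon's theorem that only finitely many primitive, rank 1, NIP, $\omega$-categorical structures have a given number of 4-types, and of his structure theorem for the unstable ones. Identifying the definable linear orders along their definable local isomorphisms produces a one-dimensional manifold. The rest of the structure is a finite covering of a configuration space of that manifold.
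\end{abstract}

\section{Introduction}

Structure theorems for $\omega$-categorical theories tend to rest on a list of the objects of rank 1. For $\omega$-stable theories, the list consists of pure sets and of affine and projective spaces over finite fields. It is due to Zilber \cite{Zil} and to Cherlin, Harrington and Lachlan \cite{CHL}. A longer list of classical geometries plays the same role for smoothly approximable structures \cite{KLM,CH}. None of these structures defines an infinite linear order, so an example as basic as $(\mathbb Q,<)$ lies outside both theories.

The class of NIP structures, in which definable families of sets have finite VC-dimension, contains both the stable structures and $(\mathbb Q,<)$. Simon proved that an unstable NIP $\omega$-categorical structure interprets an infinite linear order \cite{SimLO}, and went on to classify the primitive ones of rank 1 \cite{Sim}. Onshuus and Simon \cite{OS} built on this classification to analyze finitely homogeneous NIP structures of higher rank.

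The proof in \cite{Sim} is long, and we know of no other. It studies linear and circular orders separately, glues orders by hand, and develops a combinatorial substitute for homotopy. Here we give a much shorter proof, in which these steps are replaced by elementary topology.

\subsection{Summary of results}

An infinite structure $M$ has \emph{rank 1} if there is no uniformly definable family $(X_t)_{t\in E}$ of infinite subsets of $M$, indexed by an infinite definable set $E$ in $M^{eq}$, that is $k$-inconsistent for some $k$. Most of the paper is devoted to the following hypothesis.

\smallskip
$(\star)$ $M$ is $\omega$-categorical, primitive, NIP, unstable and of rank 1.

\smallskip
To such an $M$ we attach a 1-manifold $\W$, in which each $x\in M$ has a finite set $\hat x$ of coordinates.

\begin{ex}
\begin{itemize}
\item For the Fra\"iss\'e limit of finite sets with $d$ linear orders, $\W$ consists of $d$ lines, and $\hat x$ has one point on each.
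\item Take a generic circular order partitioned into pairs, and let $M$ be the set of pairs. Then $\W$ is one circle and $\hat x$ has two points on it.
\item Let $M$ be a countable dense subset of the circle without antipodal pairs, with an edge from $x$ to the points in the half-circle after $x$. Then $\W$ is the circle modulo the antipodal map. To recover $M$ one also needs the double covering of $\W$.
\end{itemize}
\end{ex}

We prove the two main theorems of \cite{Sim}.

\begin{thm}[Simon]\label{th:finite}
For each $n$, the primitive $\omega$-categorical NIP structures of rank 1 with at most $n$ 4-types fall into finitely many bi-definability classes.
\end{thm}

\begin{thm}[Simon]\label{th:structure}
Let $M$ satisfy $(\star)$. Then:
\begin{enumerate}
\item some 0-interpretable finite union of circular orders has a 0-definable finite-to-one map onto $M$;
\item $M$ is inter-definable with a finitely axiomatizable structure that is homogeneous in a finite relational language;
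\item once finitely many suitable points are named, $M$ has a definable linear order and eliminates quantifiers in a finite binary language;
\item $M$ is distal and has finite op-dimension;
\item every subset of $M$ is algebraically closed in $M$.
\end{enumerate}
\end{thm}

No result of \cite{Sim} is used. Beyond standard model theory and topology we quote two theorems, both of which are also quoted there. One is the existence of linear orders (Fact \ref{fact:orders}). The other is the classification of strongly minimal sets (Fact \ref{fact:zilber}), needed only for stable $M$. We do not revisit the other results of \cite{Sim}, such as its applications to multi-orders and reducts.

\subsection{Overview of the proof}

Section \ref{sec:lines} studies the Dedekind completions of definable orders, which are copies of $\R$. One induction shows that automorphisms move finite configurations in independent orders almost freely.

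In Section \ref{sec:gluing} we identify all these copies of $\R$ along all definable homeomorphisms between intervals, and call the quotient $\W$. The central step is Proposition \ref{prop:unary}: by NIP, a point of $\W$ that is algebraic over a set is algebraic over one of its elements. This gives trivial algebraic closure, and it also shows in a few lines that $\W$ is Hausdorff. So $\W$ is a union of lines and circles. Circular orders need no separate treatment, because naming any one element of $M$ cuts all the circles.

In Section \ref{sec:local} we view $M$ inside the space $\Omega$ of $d$-element subsets of $\W$, where $d=|\hat x|$. We show that strong types are the sheets of a connected finite covering of $\Omega$. In Section \ref{sec:main} it follows that, over one point and up to bounded index, $M$ is an explicit binary Fra\"iss\'e limit.

Several ideas are taken from \cite{Sim}. These are the overall plan; trapping a point between largest definable cuts, and the iteration excluding self-intertwinings (Section 3 there); deriving the independence property from freely moving coordinates (Sections 6.1 and 6.3); using op-dimension to make the residual structure stable and primitivity to connect it (Section 6.5); and the way parameters are removed at the end (Section 6.6). Simon also points out the analogies with 1-manifolds and with monodromy, and we take them literally. A statement close to Proposition \ref{prop:unary} is deduced from the gluing theorem in \cite[Section 2]{OS}. The main change here is to prove it first, for the whole of $\W$, and to deduce the gluing from it.

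\section{Preliminaries}

\subsection{Model theoretic terminology}

Throughout, $M$ is countably infinite and $\omega$-categorical, and $G=\aut(M)$. The letters $A,B$ denote finite subsets of $M^{eq}$, and $G_A$ is the pointwise stabilizer of $A$. Algebraic closure is computed in $M^{eq}$. The group $G_A$ has finitely many orbits on each sort, and a subset of a sort is $A$-definable exactly when it is $G_A$-invariant. In particular $\acl(A)$ is finite in each sort. Two structures are \emph{bi-definable} if their automorphism groups are isomorphic as permutation groups.

A subgroup of $G$ is \emph{open} if it contains some $G_A$. We call any object on which $G$ acts, such as a cut or a map, \emph{definable} if its stabilizer is open. Every open subgroup is the stabilizer of an element of $M^{eq}$, so definable objects can be treated as imaginaries. Likewise, a $G$-set of definable objects with finitely many orbits is a 0-interpretable set.

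The \emph{strong types} over $B$ are the classes of the finest $B$-definable equivalence relation on $M$ with finitely many classes. They are the orbits on $M$ of every sufficiently small open subgroup of finite index in $G_B$. Hence a definable subset of $M$ with finitely many $G_B$-conjugates is a union of strong types over $B$.

We call $M$ \emph{primitive} if its only 0-definable equivalence relations are the two trivial ones. Then $G$ is transitive on $M$.

\subsection{Rank}

From now on $M$ has rank 1. We mostly use this in the following standard form.

\begin{lemma}[Exchange]\label{lem:exchange}
If $a\in M$ and $e\in\acl(Aa)\setminus\acl(A)$, then $a\in\acl(Ae)$.
\end{lemma}
\begin{proof}
For $e'$ in the infinite orbit $G_Ae$, put $X_{e'}=\{a':(a',e')\in G_A(a,e)\}$. These sets are conjugate, and no point lies in more than $|G_{Aa}e|$ of them. By rank 1 they are finite. Finally, $X_e=G_{Ae}a$.
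\end{proof}

Thus $\acl$ is a pregeometry on $M$. If $M$ is primitive, inter-algebraicity is trivial, so $\acl(a)\cap M=\{a\}$.

\begin{lemma}\label{lem:intersection}
If $A\cup B$ is an algebraically independent subset of $M$, then $\acl(A)\cap\acl(B)=\acl(A\cap B)$.
\end{lemma}
\begin{proof}
Let $e$ belong to the left side, and take $A_0\subseteq A$ minimal with $e\in\acl(A_0)$. If $a\in A_0\setminus B$, then by exchange $a$ is algebraic over $(A_0\setminus\{a\})e$, hence over $(A\cup B)\setminus\{a\}$. This is impossible, so $A_0\subseteq B$.
\end{proof}

\subsection{Stability}

Let $\mathcal X$ be a family of subsets of a set $Y$. A \emph{ladder} consists of $x_1,\dots,x_l\in Y$ and $X_1,\dots,X_l\in\mathcal X$ with $x_i\in X_j\iff i<j$. The family is \emph{stable} if its ladders have bounded length. The Boolean algebra generated by a countable stable family has only countably many ultrafilters \cite[II.2.2]{Sh}.

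\begin{lemma}\label{lem:stable}
Let $\mathcal X$ be a stable, uniformly definable family of subsets of a definable set $Y\subseteq M$. If all non-empty sets in the Boolean algebra it generates are infinite, then $\mathcal X$ is finite.
\end{lemma}
\begin{proof}
Every atom of the algebra is an infinite class of the definable equivalence relation ``lying in the same members of $\mathcal X$''. By rank 1 there are finitely many atoms. If the complement of their union were non-empty, it would contain no atom, and so would belong to $2^{\aleph_0}$ ultrafilters. Hence the algebra is finite.
\end{proof}

\begin{fact}[\cite{Zil,CHL}]\label{fact:zilber}
If $M$ is primitive and strongly minimal, then $G$ is the full symmetric group, or for some prime power $q$ we have $AGL_\omega(q)\le G\le A\Gamma L_\omega(q)$ or $PGL_\omega(q)\le G\le P\Gamma L_\omega(q)$, acting on affine or projective space.
\end{fact}

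\begin{prop}\label{prop:stable}
Theorem \ref{th:finite} holds for stable structures.
\end{prop}
\begin{proof}
Let $p$ be a non-algebraic 1-type over $M$, and let $e$ be the canonical parameter of its $\phi$-definition, for some formula $\phi$. Then $e$ is definable over a long enough Morley sequence $a_1,\dots,a_r$ of $p$ over $M$. Exchange holds in elementary extensions of $M$, and $a_i\notin\acl(ea_1\dots a_{i-1})$. So we can discard $a_r,\dots,a_1$ in turn and obtain $e\in\acl(\emptyset)$. Thus $p$ does not fork over $\emptyset$. By primitivity there is only one strong type over $\emptyset$, so $p$ is unique and $M$ is strongly minimal.

Apply Fact \ref{fact:zilber}. Ratios or cross-ratios of collinear points are invariant up to field automorphisms, so there are at least $(q-2)/\log_2q$ 4-types. This bounds $q$, and each $q$ gives finitely many groups.
\end{proof}

\subsection{NIP and op-dimension}

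NIP will be used in the following form: a uniformly definable family cannot contain, for every $m$, $m$ sets whose $2^m$ Boolean atoms are all non-empty.

\begin{defi}[\cite{GH}]
We write $\opd(M)\ge m$ if there are uniformly definable families $\mathcal X_1,\dots,\mathcal X_m$ of subsets of $M$ with the following property. For every $l$ there are $X_{i,1},\dots,X_{i,l}\in\mathcal X_i$ such that, for every $\eta\in\{1,\dots,l\}^m$, some $x\in M$ satisfies $x\in X_{i,j}\iff\eta(i)<j$ for all $i,j$.
\end{defi}

Instability is witnessed by a formula $\phi(x;y)$ with $|x|=1$ \cite[II.2.13]{Sh}, so an unstable $M$ has $\opd(M)\ge1$.

\begin{fact}[{\cite[Theorem 6.14]{SimLO}}]\label{fact:orders}
Let $M$ be $\omega$-categorical and NIP, with $\opd(M)\ge m\ge 1$. For some finite $A\subseteq M$, there are a $G_A$-orbit $D\subseteq M$ and $A$-definable linear quasi-orders $\le_1,\dots,\le_m$ on $D$ such that every finite set with $m$ linear orders embeds in $(D;\le_1,\dots,\le_m)$.
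\end{fact}

\subsection{Distality}

We use the characterization from \cite{CS}. The structure $M$ is \emph{distal} if for each $\phi(\bar x;\bar y)$ there is $\psi(\bar x;\bar z)$ such that, for every tuple $\bar a$ and finite $B\subseteq M$ with $|B|\ge2$, some instance of $\psi$ over $B$ holds of $\bar a$ and implies the $\phi$-type of $\bar a$ over $B$.

\begin{lemma}\label{lem:distal}
Suppose that for all finite $B\subseteq M$ and $x\in M$ there is $B'\subseteq B$ with $|B'|\le k$ and $G_{B'}x=G_Bx$. Then $M$ is distal, and it is homogeneous in the language consisting of the $G$-orbits on $M^{k+1}$.
\end{lemma}
\begin{proof}
By induction on $|\bar a|$, the type $\tp(\bar a/B)$ is implied by its restriction to a subset of $B$ of size at most $k|\bar a|$. Such restrictions are isolated by instances of finitely many formulas, which can be coded into one when $|B|\ge 2$. This gives distality.

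Suppose that the corresponding $(k+1)$-subtuples of $\bar bx$ and $\bar b'x'$ are conjugate. By induction on the length we may assume $\bar b=\bar b'$. Then $x$ and $x'$ are conjugate over any $k$ entries of $\bar b$, hence over $\bar b$.
\end{proof}

\section{Linear orders}\label{sec:lines}

This section uses only rank 1. Intervals are open and non-empty unless we say otherwise.

\subsection{Lines and intertwinings}

\begin{defi}
Let $V$ be an $A$-definable dense linear order without endpoints in $M^{eq}$, each of whose elements is algebraic over $Aa$ for some $a\in M$. Its Dedekind completion $L$ is isomorphic to $\R$, and $G_A$ acts on it by increasing homeomorphisms. We call $L$ a \emph{line over $A$} if this action has no fixed point.
\end{defi}

For $B\supseteq A$, let $L(B)$ be the set of points of $L$ fixed by $G_B$. Since $G_B$ preserves the order, every other point has an infinite orbit.

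\begin{lemma}\label{lem:line}
Let $L$ be a line over $A$, and let $B\supseteq A$.
\begin{enumerate}
\item $L(B)$ is finite, and each component of $L\setminus L(B)$ is a line over $B$.
\item Every $G_A$-orbit in $L$ is dense.
\item The boundary of a $G_B$-invariant open subset of $L$ is contained in $L(B)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Elements of $V$ separated by a point of $L(B)$ lie in different $G_B$-orbits, so $L(B)$ is finite. A component $I$ is the completion of $V\cap I$ and contains no fixed point.

(2) Otherwise, let $J$ be a component of the complement of the closure of an orbit, and let $e\in L$ be an endpoint of $J$. Take any $v\in V\cap J$, and $a\in M$ with $v\in\acl(Aa)$. The group $G_{Av}$ preserves $J$, so $e\in\acl(Aa)\setminus\acl(A)$. By exchange $a\in\acl(Ae)$, hence $v\in\acl(Ae)$. This is absurd, as $V\cap J$ is infinite.

(3) By (1) and (2), such a set contains or misses each component of $L\setminus L(B)$.
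\end{proof}

\begin{defi}
An \emph{intertwining} from a line $L$ to a line $L'$ is a definable homeomorphism, increasing or decreasing, from an interval of $L$ onto an interval of $L'$. The lines are \emph{independent} if there is none.
\end{defi}

Intertwinings can be inverted, composed where they overlap, and restricted to intervals with definable endpoints.

\begin{lemma}\label{lem:monotone}
If $L$ and $L'$ are independent, then a definable monotone map $f$ from an interval of $L$ to $L'$ has finite image.
\end{lemma}
\begin{proof}
Say that $f$ commutes with $G_B$. If its image is infinite, it is non-constant on some component $I$ of $L\setminus L(B)$. The points of $I$ near which $f$ is constant form a proper $G_B$-invariant open subset, so there are none. Thus $f$ is strictly monotone on $I$, and for $c\in I$ we have $f(c)\notin L'(B)$. The $G_B$-orbit of $c$ is dense in $I$, and $f$ maps it onto the orbit of $f(c)$, which is dense in a component $I'$ of $L'\setminus L'(B)$. So $f$ is a homeomorphism from $I$ onto $I'$, contradicting independence.
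\end{proof}

\subsection{Independent orders}

\begin{prop}\label{prop:density}
Let $L_1,\dots,L_k$ be pairwise independent lines over $A$. In each $L_i$, take points $c_{i,1}<\dots<c_{i,n_i}$ and intervals $I_{i,1}<\dots<I_{i,n_i}$. Then some $g\in G_A$ satisfies $gc_{i,j}\in I_{i,j}$ for all $i,j$.
\end{prop}
\begin{proof}
We use induction on $k$, for all $A$ at once. The following claim will be proved for any $k$ pairwise independent lines over any base.

\smallskip
\underline{Claim}: Given an interval $J\subseteq L_1$ and points $t_i\in L_i$ for $i>1$, there is $B\supseteq A$ such that all $L_i(B)$ are non-empty, $\max L_1(B)\in J$, and $\max L_i(B)<t_i$ for $i>1$.

\emph{Proof}: Take $B_0\supseteq A$ with all $L_i(B_0)$ non-empty, and let $X$ be the $G_A$-orbit of $(\max L_i(B_0))_{i\le k}$. It suffices to show that $X$ meets $J\times\prod_{i>1}(-\infty,t_i)$, since we can then take for $B$ a conjugate of $B_0$. For $k=1$ this is Lemma \ref{lem:line}(2), so let $k>1$.

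A \emph{box} is a product $U$ of intervals of $L_1,\dots,L_{k-1}$. By induction, the set
\[X_U=\{x_k:(x_1,\dots,x_k)\in X,\ (x_1,\dots,x_{k-1})\in U\}\]
is non-empty. Call $U$ \emph{bad} if $X_U$ is bounded below. It is enough to show that no box is bad. Suppose one is. By induction every bounded box has a conjugate inside it, so every bounded box is bad.

We now send the $2k-2$ endpoints to infinity one at a time. Suppose that all boxes in which exactly a given set of endpoints is infinite are bad. Give definable values to all the finite endpoints but one, and let the remaining endpoint $y\in L_i$ vary. Then $y\mapsto\inf X_U$ is a definable monotone map from an interval of $L_i$ to $L_k$. Its image is finite by Lemma \ref{lem:monotone}, so the box stays bad when $y$ becomes infinite. Sub-boxes of bad boxes are bad, so this also holds for non-definable values of the other endpoints. In the end $L_1\times\dots\times L_{k-1}$ is bad. Thus an orbit in $L_k$ is bounded below, contrary to Lemma \ref{lem:line}(2). The claim is proved.

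\smallskip
We finish by induction on $\sum n_i$. We may assume that $n_1\ge1$, that the intervals are bounded, and, by Lemma \ref{lem:line}(2), that $c:=c_{1,1}$ already lies in $I:=I_{1,1}$. For $i>1$, choose $t_i\in L_i$ below all the given points and intervals.

Apply the claim with $J=I\cap(-\infty,c)$ to get $B$, and put $m_i=\max L_i(B)$. The rays $(m_i,\infty)$ are pairwise independent lines over $B$. Apply the claim to them with $J=I\cap(c,c_{1,2})$, where $c_{1,2}=\infty$ if $n_1=1$. We get $B'\supseteq B$, and put $m_i'=\max L_i(B')$.

The rays $(m'_i,\infty)$ are lines over $B'$ containing all the points and intervals other than $c$ and $I$. By induction, some $g\in G_{B'}$ moves those points into their intervals. It fixes $m_1,m_1'\in I$, and $m_1<c<m_1'$, so $gc\in I$.
\end{proof}

\begin{cor}\label{cor:rigid}
An intertwining from a line to itself is the identity on its domain.
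\end{cor}
\begin{proof}
Let $L$ be a line over $A$. A counterexample restricts to an intertwining $h\colon I\to J$, where $I,J$ are bounded and have disjoint closures. By Proposition \ref{prop:density}, some $g\in G_A$ satisfies $\overline{gI}\subseteq I$ and $gJ\supseteq J$. Then $u=gh^{-1}g^{-1}h$ is a definable increasing map from $I$ into $gI$. Take a definable $v\in I$ to the left of $gI$. The points $v<u(v)<u^2(v)<\cdots$ all lie in a single $L(B)$, contradicting Lemma \ref{lem:line}(1).
\end{proof}

\section{Gluing definable orders}\label{sec:gluing}

From now on $M$ satisfies $(\star)$, and $A,B$ are finite subsets of $M$ unless we say otherwise.

\subsection{The space of coordinates}

Form the disjoint union of all lines over finite subsets of $M$, and identify two points whenever an intertwining sends one to the other. This is an equivalence relation. Let $\W$ be the quotient space. The quotient map is open, because intertwinings are homeomorphisms between open sets. It is injective on each line by Corollary \ref{cor:rigid}. We may therefore regard each line as an open subset of $\W$. The group $G$ acts on $\W$ by homeomorphisms.

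Let $w$ lie in a line over $A$. Then $w\notin\acl(A)$. If $w$ has a finite $G_B$-orbit, it is fixed by $G_{AB}$ and so is definable. If $B\supseteq A$ and $w\notin\acl(B)$, then $w$ lies in a line over $B$. We write $W$ for the set of definable points of $\W$. It is dense.

\begin{lemma}\label{lem:local}
\begin{enumerate}
\item Two lines over $A$ are either equal as subsets of $\W$, or disjoint and independent.
\item Let $w_1,\dots,w_m\in\W$ be distinct, each lying in a line over $A$. There are pairwise disjoint intervals $I_i\ni w_i$ such that the $G_A$-orbit of $(w_1,\dots,w_m)$ is dense in $I_1\times\dots\times I_m$.
\end{enumerate}
\end{lemma}
\begin{proof}
The intersection of two lines over $A$ is open and $G_A$-invariant, so (1) follows from Lemma \ref{lem:line}(3) and the definition of $\W$. Then (2) follows from Proposition \ref{prop:density}.
\end{proof}

\begin{prop}\label{prop:unary}
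If $w\in\W$ is algebraic over $A$, then it is algebraic over a single element of $A$.
\end{prop}
\begin{proof}
Take a line containing $w$, and add the elements of $A$ to its parameters one at a time until $w$ becomes fixed. We obtain a set $B$, a line $L\ni w$ over $B$, and $a\in A$ with $w\in L(Ba)$. Then $a\notin\acl(B)$, and $a\in\acl(Bw)$ by exchange. Suppose that $w\notin\acl(a)$.

Let $\bar b$ be a basis of $B$ in the pregeometry, so that $a\bar b$ is algebraically independent. Given $m$, we can choose $g_1,\dots,g_m\in G_a$ such that $(a,g_1\bar b,\dots,g_m\bar b)$ is algebraically independent, by choosing its entries one at a time from infinite orbits. Put $w_i=g_iw$ and $B^*=\bigcup_i g_iB$.

We have $w_i\in\acl(a,g_i\bar b)\setminus\acl(a)$, so the $w_i$ are distinct by Lemma \ref{lem:intersection}. Also $a\in\acl(B^*w_i)\setminus\acl(B^*)$, so $w_i\notin\acl(B^*)$ and $w_i$ lies in a line over $B^*$. By Lemma \ref{lem:local}(2), for every $S\subseteq\{1,\dots,m\}$ there is $h_S\in G_{B^*}$ such that $h_Sw_i<w_i$ in $g_iL$ if and only if $i\in S$.

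Let $Y=\{ha:h\in G_B,\ hw<w\text{ in }L\}$. Since $G_{Ba}$ fixes $w$, this subset of $M$ is $Ba$-definable, and for $h\in G_B$ we have $ha\in Y\iff hw<w$. Conjugating by $g_i$ gives
\[h_Sa\in g_iY\iff i\in S.\]
As $m$ is arbitrary, the conjugates of $Y$ contradict NIP.
\end{proof}

For $a\in M$, the \emph{coordinates} of $a$ are the points of $\hat a=\acl(a)\cap\W$. Put $\hat A=\bigcup_{a\in A}\hat a$, so that $\acl(A)\cap\W=\hat A$.

\begin{cor}\label{cor:coordinates}
\begin{enumerate}
\item If $\opd(M)\ge m$, then $|\hat a|\ge m$ for all $a\in M$.
\item The sets $\hat a$ are non-empty and partition $W$.
\item $\acl(A)\cap M=A$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) Take $A$, $D$ and $\le_1,\dots,\le_m$ from Fact \ref{fact:orders}. The linear order obtained from $\le_i$ is infinite, and $G_A$ is transitive on it, so it has no endpoints. It is dense, since otherwise iterated successors would give infinitely many points definable from one. Its completion $L_i$ is thus a line over $A$. Let $u_i\colon D\to L_i\subseteq\W$ be the natural map. For $x\in D$ we have $u_i(x)\in\acl(Ax)\setminus\acl(A)$, so $u_i(x)\in\hat x$.

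If $u_i(x)=u_j(x)$, then $u_i=u_j$ by transitivity, and $L_i=L_j$ as subsets of $\W$. Then $\le_i$ and $\le_j$ are equal or opposite, which Fact \ref{fact:orders} excludes for $i\ne j$. So $|\hat x|\ge m$, and all elements of $M$ are conjugate to $x$.

(2) Since $M$ is unstable, $\hat a\neq\emptyset$ by (1). The sets cover $W$ by Proposition \ref{prop:unary}. If $w\in\hat a\cap\hat b$, exchange gives $a\in\acl(w)\subseteq\acl(b)$, so $a=b$.

(3) If $a\in\acl(A)$, then $\hat a\subseteq\hat A$, so $a\in A$ by (2).
\end{proof}

\subsection{Lines and circles}

\begin{prop}
The space $\W$ is Hausdorff.
\end{prop}
\begin{proof}
Suppose that $w\ne w'$ have no disjoint neighborhoods. Let $L\ni w$ and $L'\ni w'$ be lines over $A$ and $A'$. Neither line contains both points, so $w$ is a boundary point of $L\cap L'$ in $L$, and $w'$ is one in $L'$. By Lemma \ref{lem:line}(3), $w\in L(AA')$ and $w'\in L'(AA')$. Since $w\notin\hat A$, Proposition \ref{prop:unary} gives $w\in\acl(A')$.

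Every $G_{A'w}$-conjugate of $w'$ lies in $L'$ and is inseparable from $w$, so it too belongs to the finite set $L'(AA')$. Hence $w'\in\acl(A'w)=\acl(A')$, which is impossible in a line over $A'$.
\end{proof}

There are countably many lines, so $\W$ is a second countable Hausdorff 1-manifold. Each of its components is therefore homeomorphic to $\R$ or to a circle \cite[Chapter 5]{Lee}.

\begin{prop}\label{prop:finite}
If $M$ has at most $n$ 4-types, then $d:=|\hat a|$ is less than $n$. Moreover, every $\hat a$ meets every component of $\W$.
\end{prop}
\begin{proof}
The set $\hat a$ is a union of finite $G_a$-orbits. Let $F=\{w_1,\dots,w_m\}$ be a finite $G_a$-invariant subset of it, and put $F_{ga}=gF$ for $g\in G$. Given distinct $x_1,\dots,x_4\in M$, label the points of $F_{x_j}$ by $j$. Let $\rho(\bar x)$ be the number of compact arcs in $\W$ that have labelled endpoints and whose labels read $1234$ from one end to the other. This number depends only on $\tp(\bar x)$.

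Each $w_i$ lies in a line whose parameters do not include $a$. By Corollary \ref{cor:coordinates}(2), no $w_i$ is algebraic over the union of these parameter sets. So Lemma \ref{lem:local}(2) applies and gives intervals $I_1,\dots,I_m$. For any $r\in\{0,\dots,m\}$, we can then choose $\bar x$ so that the labels read $1234$ on $r$ of these intervals and $1324$ on the others. In the latter intervals the point labelled 2 has no neighbor labelled 1, so $\rho(\bar x)=r$. Hence $m+1\le n$, and $d<n$.

Taking $F=\hat a$, we have also found distinct $x_1,x_2$ such that $\hat x_1$ and $\hat x_2$ meet the same components. By primitivity all $\hat x$ meet the same components. As $W$ is dense, they meet all of them.
\end{proof}

In particular, $\W$ has at most $d$ components, $W$ is a 0-interpretable set, and $\opd(M)\le d$.

\section{Local equivalence relations}\label{sec:local}

\subsection{Cells and colors}

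Let $B$ be non-empty. By Proposition \ref{prop:finite}, $\W\setminus\hat B$ has finitely many components, each homeomorphic to $\R$. We call them \emph{$B$-arcs}. Let $G_B^+$ consist of the elements of $G_B$ that fix $\hat B$ pointwise and preserve the orientation of each component of $\W$. It is normal of finite index in $G_B$. It is open, since fixing three points of $W$ in a component fixes its orientation. It preserves each $B$-arc.

Let $\Omega$ be the space of $d$-element subsets of $\W$. Its basic open sets are the products $I_1\times\dots\times I_d$ of disjoint intervals. We regard $M$ as a subset of $\Omega$ through $x\mapsto\hat x$. A \emph{$B$-cell} is a component of the open set $\{\xi\in\Omega:\xi\cap\hat B=\emptyset\}$. It is specified by the number of points on each $B$-arc, so it is homeomorphic to an open convex subset of $\R^d$. A \emph{cell} is a $B$-cell for some non-empty $B$. Directly from the definition:
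\begin{equation}\label{eq:cells}
\text{a $B'$-cell contained in a $B$-cell is a $BB'$-cell.}
\end{equation}

\begin{lemma}\label{lem:arcs}
Let $H$ be an open subgroup of finite index in $G_B^+$. Then Proposition \ref{prop:density} holds for the $B$-arcs, with $H$ in place of $G_A$. In particular, each strong type over $B$ in $M\setminus B$ is a dense subset of a $B$-cell.
\end{lemma}
\begin{proof}
Write $H=G_e$ with $e\in M^{eq}$, and orient the $B$-arcs. A $B$-arc $I$ is the completion of $W\cap I$. It has no $H$-fixed point, since $\acl(B)\cap\W=\hat B$. So $I$ is a line over $e$. An intertwining between distinct $B$-arcs would restrict to an intertwining between two of the lines used to build $\W$, and so would identify distinct points of $\W$. Thus the $B$-arcs are pairwise independent.
\end{proof}

\begin{prop}\label{prop:colors}
Let $A\subseteq B$ be non-empty, and let $C$ be both an $A$-cell and a $B$-cell. Then the strong types over $A$ and over $B$ induce the same partition of $C\cap M$.
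\end{prop}
\begin{proof}
Let $X\subseteq C$ be a strong type over $B$, and let $\mathcal X=\{gX:g\in G_A^+\}$. This is a uniformly definable family of subsets of $C\cap M$. It is enough to show that it is finite, for then $X$ is a union of strong types over $A$.

A Boolean combination of $g_1X,\dots,g_rX$ is definable over $\acl(B')$, where $B'=\bigcup_i g_iB$. By \eqref{eq:cells}, $C$ is a $B'$-cell. So by Lemma \ref{lem:arcs} every non-empty Boolean combination of members of $\mathcal X$ is dense in $C$. By Lemma \ref{lem:stable}, it remains to see that $\mathcal X$ is stable.

Suppose not. Choose a basic open set $I_1\times\dots\times I_d\subseteq C$, where the intervals are oriented and have endpoints in $W$. Let $\mathcal X_i$ be the uniformly definable family of the sets
\[\{x\in M:\hat x\text{ has a point of }I_i\text{ below }t\},\qquad t\in W\cap I_i.\]
Given $l$, take $l$ increasing values of $t$ in each $I_i$, and a ladder of length $l$ in $\mathcal X$, with sets $X_1,\dots,X_l$. For each $r\le l$, the set of $x\in C\cap M$ satisfying $x\in X_j\iff r<j$ for all $j$ is non-empty, hence dense in $C$. Within it we can place the $d$ coordinates of $x$ arbitrarily among the chosen values of $t$. Thus $\mathcal X_1,\dots,\mathcal X_d,\mathcal X$ witness $\opd(M)\ge d+1$, contradicting Corollary \ref{cor:coordinates}(1).
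\end{proof}

By \eqref{eq:cells} and the proposition, the strong types over $B$ contained in a $B$-cell $C$ depend only on $C$. We call them the \emph{colors} of $C$, and write $\nu(C)$ for their number. If $C'\subseteq C$ are cells, each color of $C'$ lies in a color of $C$. By density, the resulting map from colors of $C'$ to colors of $C$ is onto.

Call a cell \emph{small} if it has the form $I_1\times\dots\times I_d$, where the closures of the $I_i$ are pairwise disjoint compact intervals that avoid $\hat b$ for some $b\in M$. A cell contained in a small cell is small.

\begin{lemma}\label{lem:small}
The small cells form a basis of $\Omega$. If $C'\subseteq C$ are small cells, the map from colors of $C'$ to colors of $C$ is a bijection.
\end{lemma}
\begin{proof}
Let $\xi\in\Omega$. Only finitely many $\hat b$ meet $\xi$, and the others have dense union. So we can choose $B$ such that $\hat B$ avoids $\xi$ but has points as close as we like on both sides of each point of $\xi$. The $B$-cells of $\xi$ obtained in this way are eventually small, and they form a neighborhood basis.

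Let $C=I_1\times\dots\times I_d$, with $b$ as in the definition. Applying Lemma \ref{lem:arcs} to the $2d$ endpoints, we find $g\in G_b^+$ with $gC\subseteq C'$. Then $\nu(C)\le\nu(C')\le\nu(gC)=\nu(C)$.
\end{proof}

\subsection{Monodromy}

Let $\tilde\Omega$ be the set of pairs $(\xi,\kappa)$, where $\xi\in\Omega$ and $\kappa$ chooses a color of each cell containing $\xi$, compatibly with inclusions. Let $\pi\colon\tilde\Omega\to\Omega$ be the projection. For a color $X$ of a cell $C$, put
\[[X]=\{(\xi,\kappa):\xi\in C,\ \kappa(C)=X\}.\]
These sets form a basis for a topology on $\tilde\Omega$. By Lemma \ref{lem:small}, if $C$ is small then $\pi$ maps each $[X]$ homeomorphically onto $C$. So $\pi$ is a finite covering map, where we allow empty fibers.

Each $x\in M$ has a lift $\tilde x$ above $\hat x$, which chooses the colors containing $x$. Thus $\tilde x\in[X]\iff x\in X$, and these lifts are dense in $\tilde\Omega$. The group $G$ acts on $\tilde\Omega$ by homeomorphisms, compatibly with $\pi$ and with $x\mapsto\tilde x$.

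The components of $\tilde\Omega$ are open, so each contains infinitely many $\tilde x$. They induce a $G$-invariant equivalence relation on $M$. By primitivity, $\tilde\Omega$ is \emph{connected}.

We use three standard properties of coverings \cite[Section 1.3]{Hat}. A covering of an open convex set is a disjoint union of copies of it, called sheets. Homotopies can be lifted. Two lifts of a map from a connected space coincide if they agree at one point.

\begin{prop}\label{prop:sheets}
The sheets above a cell $C$ are the sets $[X]$, for $X$ a color of $C$. Consequently, if $a\in B$, then two elements of $M$ that lie in the same $B$-cell and have the same strong type over $a$ have the same strong type over $B$.
\end{prop}
\begin{proof}
Let $C$ be a $B$-cell. The sets $[X]$ partition $\pi^{-1}(C)$ into open sets, so each is a union of sheets. On the other hand, ``$\tilde x$ and $\tilde y$ lie in the same sheet'' is a $G_B^+$-invariant equivalence relation on $C\cap M$ with finitely many classes. So each color $X$ lies in one class. The lifts of the elements of $X$ are dense in $[X]$, so $[X]$ is a single sheet.

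For the second statement, $C$ is contained in an $a$-cell $C_0$, and distinct sheets above $C$ lie in distinct sheets above $C_0$.
\end{proof}

\begin{prop}\label{prop:isotopy}
The strong types over $a\in M$ are the orbits of $G_a^+$ on $M$.
\end{prop}
\begin{proof}
The orbits are unions of strong types, so we must show that each $g\in G_a^+$ preserves the colors of each $a$-cell. Identify each $a$-arc with $(0,1)$. Define $g_t(u)=(1-t)u+t\,g(u)$ on each $a$-arc, and let $g_t$ fix $\hat a$ pointwise. This is an isotopy of $\W$ from the identity to $g$. It induces an isotopy of $\Omega$ that fixes the point $\hat a$ and preserves each $a$-cell.

Lift it to a homotopy $\tilde g_t\colon\tilde\Omega\to\tilde\Omega$ with $\tilde g_0=\mathrm{id}$ and $\pi\tilde g_t=g_t\pi$. Then $\tilde g_t$ fixes $\tilde a$ and maps each sheet above an $a$-cell into itself. Both $\tilde g_1$ and the action of $g$ on $\tilde\Omega$ are lifts of $g\pi$ that fix $\tilde a$. They are equal, as $\tilde\Omega$ is connected. We conclude by Proposition \ref{prop:sheets}.
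\end{proof}

\section{Classification of rank 1 structures}\label{sec:main}

\subsection{The structure over one point}

Fix $a\in M$, and put $H=G_a^+$ and $m=[G_a:H]$. An element of $G_a/H$ is determined by how it permutes $\hat a$ and what it does to the orientation at each point of $\hat a$. Hence $m\le2^dd!$.

List the $a$-arcs as $J_1,\dots,J_r$, where $r\le2d$, and orient each of them. Order $J_0=\hat a$ arbitrarily. Declaring $J_0<J_1<\dots<J_r$ gives an $H$-invariant linear order on $\W$. Write $f_1(x)<\dots<f_d(x)$ for the coordinates of $x$.

Let $N$ be the structure with universe $M$ and the following relations:
\begin{itemize}
\item unary predicates $P_0=\{a\},P_1,\dots,P_s$ for the $H$-orbits;
\item binary relations $x<_{ij}y$ meaning $f_i(x)<f_j(y)$, for $1\le i,j\le d$.
\end{itemize}
Define $\lambda(p,i)\in\{0,\dots,r\}$ by $f_i(P_p)\subseteq J_{\lambda(p,i)}$.

\begin{prop}\label{prop:N}
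\begin{enumerate}
\item $N$ is homogeneous, and $\aut(N)=H$.
\item If $a\in B$ and $x\in M$, then $H_{B_0}x=H_Bx$ for some $B_0\subseteq B$ that contains $a$ and has size at most $2d+1$.
\item There is a sentence, depending only on $(d,s,\lambda)$, of which $N$ is the unique countable model up to isomorphism.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $a\in B$, and let $x,y\notin B$ have the same quantifier-free type over $B$ in $N$. They have the same strong type over $a$ by Proposition \ref{prop:isotopy}, and they lie in the same $B$-cell. By Proposition \ref{prop:sheets} they have the same strong type over $B$. So they are conjugate under $G_B^+\le H_B$. By induction on the length, tuples with the same quantifier-free type are $H$-conjugate. As $H$ is open, hence closed, it equals $\aut(N)$.

(2) Call a structure in the language of $N$ \emph{admissible} if:
\begin{itemize}
\item the $P_p$ partition it, and $P_0$ has exactly one element;
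\item the rule $(x,i)<(y,j)\iff x<_{ij}y$ defines a linear order on the pairs $(x,i)$, in which $(x,1)<\dots<(x,d)$;
\item $(x,i)<(y,j)$ whenever $x\in P_p$, $y\in P_q$ and $\lambda(p,i)<\lambda(q,j)$.
\end{itemize}
The structure $N$ is admissible. Let $B$ be finite and admissible, and let $B\cup\{z\}$ be an admissible one-point extension. Among the pairs coming from $B$, take the nearest ones below and above each $(z,i)$, where they exist. Let $B_0$ consist of the elements of $B$ occurring in these pairs, together with the element of $P_0$. Then $|B_0|\le2d+1$. In any admissible structure containing $B$, an element with the quantifier-free type of $z$ over $B_0$ has the quantifier-free type of $z$ over $B$. With (1), this proves (2) for $x\notin B$. For $x\in B$, take $B_0=\{a,x\}$.

(3) Take the sentence saying that the structure is admissible, and that it realizes every admissible one-point extension of every admissible subset of size at most $2d+1$. By the previous paragraph, a model realizes the admissible one-point extensions of all its finite admissible subsets. So any two countable models are isomorphic, by back-and-forth.

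It remains to check that $N$ is a model. An admissible extension of $B\ni a$ by $z\in P_p$ prescribes, for each $i$, a $B$-arc inside $J_{\lambda(p,i)}$ that should contain $f_i(z)$. These arcs are weakly increasing in $i$, and they specify a $B$-cell inside the $a$-cell containing $P_p$. That $B$-cell meets $P_p$ by Lemma \ref{lem:arcs}.
\end{proof}

\subsection{Proof of the main theorems}

\begin{lemma}\label{lem:arity}
The hypothesis of Lemma \ref{lem:distal} holds with $k=2d+2m+1$.
\end{lemma}
\begin{proof}
Let $B$ and $x$ be given. We may assume that $B\ne\emptyset$ and, by transitivity, that $a\in B$. Let $\bar b$ enumerate $B$. If a coset $Hg\subseteq G_a$ misses $G_B$, then $\bar b$ and $g\bar b$ are not $H$-conjugate. Since $N$ is binary and homogeneous, this is witnessed on two entries $b,b'$, and then $Hg$ misses $G_{bb'}$. Let $B'$ consist of one such pair for each such coset, together with the set $B_0$ from Proposition \ref{prop:N}(2). Then $|B'|\le k$.

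Let $g\in G_{B'}$. The coset $Hg=gH$ meets $G_B$, so $g=g_1h$ with $g_1\in G_B$ and $h\in H$. As $h$ fixes $B_0$ pointwise, $hx\in H_Bx$. Hence $gx\in G_Bx$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:structure}]
(1) Consider the pairs $(w,o)$, where $w\in W$ and $o$ is an orientation of the component of $\W$ containing $w$. They form a 0-interpretable set, and sending $(w,o)$ to the $x$ with $w\in\hat x$ is a 0-definable $2d$-to-one map onto $M$. This set has one piece for each oriented component. Each piece is circularly ordered by its orientation, a linear order being read circularly. The partition and the circular orders are given by $G$-invariant, hence 0-definable, relations.

(3) Choose a finite $A\subseteq M$ with $G_A\le H$. With the elements of $A$ named, $M$ and $N$ have the same automorphism group, so they are inter-definable. Now $N$ is homogeneous in a finite binary language, and $<_{11}$ is a linear order on it.

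(2) By Lemmas \ref{lem:arity} and \ref{lem:distal}, $M$ is inter-definable with a homogeneous structure $M_0$ in a finite language of arity $k+1$. The relations of $N$ are defined in $M_0$ by formulas $\theta(\bar x;\bar c)$, where $\bar c$ enumerates the set $A$ above. The relations of $M_0$ are defined in $N$ by formulas without parameters. Consider the following sentence: there is $\bar z$ such that the formulas $\theta(\bar x;\bar z)$ define a model of the sentence of Proposition \ref{prop:N}(3), from which the basic relations are recovered by those parameter-free formulas. It holds in $M_0$, and each of its countable models is isomorphic to $M_0$. So it axiomatizes the theory of $M_0$.

(4) Distality follows from Lemmas \ref{lem:arity} and \ref{lem:distal}, and we have seen that $\opd(M)\le d$.

(5) This is Corollary \ref{cor:coordinates}(3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:finite}]
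By Proposition \ref{prop:stable}, we may assume that $M$ satisfies $(\star)$. Then $d<n$ by Proposition \ref{prop:finite}, so $r$, $m$ and $k$ are bounded in terms of $n$. There are at most $n$ 2-types, so $G_a$ has at most $n$ orbits on $M$, and $H$ has at most $mn$. This leaves finitely many possibilities for $(d,s,\lambda)$, hence for $N$, by Proposition \ref{prop:N}(3). Finally, $G$ is the automorphism group of $M_0$, so it is determined by its orbits on $M^{k+1}$. Each of these is a union of some of the finitely many orbits of $\aut(N)$ on $M^{k+1}$. So each $N$ gives only finitely many possibilities for $G$.
\end{proof}

\end{document}
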